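# Curvature of complete maximal spacelike submanifolds in pseudo-hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every complete maximal spacelike submanifold of the pseudo-hyperbolic space $\mathbb H^{p,q}$ has nonpositive Ricci curvature, in all dimensions and codimensions. If the Ricci tensor degenerates at one point, the submanifold splits off a Euclidean factor. For every $p\ge3$ we also construct complete maximal hypersurfaces, including cocompact ones, whose sectional curvature is positive somewhere.

## 1. Introduction

Let $p\ge2$ and $q\ge1$, and let $\mathbb R^{p,q+1}$ carry the bilinear form
$$\langle x,x\rangle=\sum_{i=1}^{p}x_i^2-\sum_{i=p+1}^{p+q+1}x_i^2 .$$
The pseudo-hyperbolic space is the quadric $\mathbb H^{p,q}=\{\langle x,x\rangle=-1\}$. For $q=1$ it is anti-de Sitter space. We study the intrinsic curvature of the following submanifolds.

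**Definition 1.** A connected immersed $p$-dimensional submanifold $M\subset\mathbb H^{p,q}$ is *spacelike* if its induced metric is Riemannian. It is *maximal* if, in addition, its mean curvature vector in $\mathbb H^{p,q}$ vanishes. It is *complete* if the induced metric is complete.

In Minkowski space, Cheng–Yau [CY2] showed that entire maximal hypersurfaces are flat. Treibergs [T] showed that entire hypersurfaces of constant mean curvature are convex, so their sectional curvature is nonpositive. Ren–Wang–Xiao [RWX] proved convexity, together with a splitting theorem, for admissible hypersurfaces with constant $\sigma_{n-1}$ curvature and bounded principal curvatures.

In $\mathbb H^{p,q}$ there are many complete maximal submanifolds. They were constructed from their asymptotic boundaries by Bonsante–Schlenker [BS] for $q=1$, and by Seppi–Smith–Toulisse [SST] in general. They are basic tools in higher Teichmüller theory [CTT, BK].

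Less is known about their curvature. Ishihara [I] proved that $|\mathrm{II}|^2\le pq$. For $p=2$ the Gauss curvature is nonpositive, by Cheng [Ch] and Labourie–Toulisse [LT]. In higher dimensions the closest result is that of Moriani–Trebeschi [MT]. They proved that the scalar curvature is nonpositive, and that the Ricci curvature is nonpositive when $q=1$. To our knowledge, two questions have remained open for $p\ge3$:

1. Is the Ricci curvature nonpositive in every codimension?
2. Is the sectional curvature nonpositive, at least when $M$ has a compact quotient?

We answer both, the first by an argument similar in outline to that of [RWX]. There, a curvature quantity, $\sigma_n$, is shown to satisfy a differential inequality *before anything is known about its sign*. The inequality is reduced to the positivity of an explicit quadratic form. A cutoff argument then gives the sign, and the degenerate case gives a splitting.

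In higher codimension there are no principal curvatures, because the shape operators need not commute. We work with the Ricci tensor. The corresponding quadratic form turns out to be a sum of squares, and one of the squares absorbs the commutators.

**Theorem 2.** *Let $M\subset\mathbb H^{p,q}$ be a complete maximal submanifold. Then $\mathrm{Ric}\le0$. Moreover, if $\mathrm{Ric}$ fails to be negative definite at some point, then $M$ is isometric to $\mathbb R^k\times M'$ with $k\geq1$. Here $M'$ is a point or has negative Ricci curvature, and the translations of $\mathbb R^k$ are restrictions of isometries of $\mathbb H^{p,q}$.*

**Remark 3.** The inequality is equivalent to $\sum_j|\mathrm{II}(v,e_j)|^2\le(p-1)|v|^2$. Equality occurs on the product of hyperbolic spaces $\mathbb H^1\times\mathbb H^{p-1}$ with radii $\sqrt{1/p}$ and $\sqrt{(p-1)/p}$. Theorem 2 is also the counterpart of Calabi's theorem [Ca2] that complete hyperbolic affine spheres have nonpositive Ricci curvature. The computation in Section 3 is of the same kind as his.

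The Ricci curvature is a sum of $p-1$ sectional curvatures. Our second theorem shows that no sum of fewer terms has a sign.

**Theorem 4.** *For every $p\ge3$ there is a complete maximal hypersurface $M\subset\mathbb H^{p,1}$ with orthonormal vectors $e_1,\dots,e_{p-1}$ at some point such that*
$$K(e_1,e_j)>0,\qquad j=2,\dots,p-1. \tag{1.1}$$
*Moreover, $M$ can be chosen so that a discrete subgroup of $O(p,2)$ acts on it freely and cocompactly.*

Since $\mathbb H^{p,1}$ is totally geodesic in $\mathbb H^{p,q}$, these examples exist in every codimension.

The paper is arranged as follows. Section 2 collects the structure equations. Section 3 proves the differential identity on which Theorem 2 rests, and Sections 4 and 5 deduce the sign and the splitting. In Section 6 we construct a hypersurface satisfying (1.1). In Section 7 we approximate it by cocompact ones, using a theorem of Seppi–Smith–Toulisse and a construction of Gromov–Thurston, both stated there.

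## 2. Preliminaries

Let $X:M\to\mathbb H^{p,q}$ be maximal. We regard $M$ as a submanifold of the flat space $\mathbb R^{p,q+1}$, so that its normal bundle is negative definite of rank $q+1$. Choose a local orthonormal tangent frame $e_1,\dots,e_p$ and a normal frame $\nu_0=X,\nu_1,\dots,\nu_q$ with $\langle\nu_\alpha,\nu_\beta\rangle=-\delta_{\alpha\beta}$. Greek indices run from $0$ to $q$, and repeated indices are summed.

Write $X_{ij}=h^\alpha_{ij}\nu_\alpha$ and $A_\alpha=(h^\alpha_{ij})$. Then $A_0=I$, and $\operatorname{tr}A_\alpha=0$ for $\alpha\ge1$. The mean curvature vector in $\mathbb R^{p,q+1}$ is $pX$, which is parallel in the normal bundle. Covariant derivatives of $h$ include the normal connection. We have
$$
\begin{aligned}
h^\alpha_{ijk}&=h^\alpha_{ikj} &&\text{(Codazzi equation)},\\
R_{ijkl}&=-(h^\alpha_{ik}h^\alpha_{jl}-h^\alpha_{il}h^\alpha_{jk}) &&\text{(Gauss equation)},\\
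h^\alpha_{ijkl}-h^\alpha_{ijlk}&=h^\alpha_{mj}R_{mikl}+h^\alpha_{im}R_{mjkl}-h^\beta_{ij}[A_\beta,A_\alpha]_{kl} &&\text{(Ricci identity)},
\end{aligned}\tag{2.1}
$$
where $R_{ijij}$ (no summation) is the sectional curvature. Put $P=\sum_\alpha A_\alpha^2$. Since $P\ge A_0^2=I$, the Gauss equation gives
$$\mathrm{Ric}=P-pI\ \ge\ -(p-1)I.\tag{2.2}$$

Next, write $x=(x',x'')\in\mathbb R^p\times\mathbb R^{q+1}$. The map $x\mapsto(x',x''/|x''|)$ identifies $\mathbb H^{p,q}$ with $\mathbb H^p\times S^q$, with metric
$$g_{\mathbb H^p}-|x''|^2g_{S^q}=|x''|^2\,(g_{S^p_+}-g_{S^q}).$$
Here $S^p_+$ is the open hemisphere. The following lemma is well known.

**Lemma 5.** *A complete spacelike submanifold is the graph of a $1$-Lipschitz map $S^p_+\to S^q$. In particular, it is diffeomorphic to $\mathbb R^p$.*

*Proof.* The projection $M\to\mathbb H^p$ is a local diffeomorphism that does not decrease lengths. By completeness it is a covering, hence a diffeomorphism. The Lipschitz bound follows from the spacelike condition and the convexity of $S^p_+$. ∎

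The map extends continuously to $\partial S^p_+=S^{p-1}$. The graph of its boundary values is the *asymptotic boundary* $\partial_\infty M$.

## 3. Ricci curvature estimates of the submanifold

This section is local, and no sign or bound is assumed for the curvature. For a tangent vector $v$, put $R_{vkij}=v_mR_{mkij}$ and
$$\mathcal Q(v)=\sum_{k,\alpha}|(\nabla_kA_\alpha)v|^2+\frac12\sum_{k,i,j}R_{vkij}^2+\frac12\sum_{\alpha,\beta}\big|[A_\alpha,A_\beta]v\big|^2\ \ge0 .$$

**Theorem 6.** *On a maximal submanifold of $\mathbb H^{p,q}$, every tangent vector $v$ satisfies*
$$\tfrac12(\Delta\mathrm{Ric})(v,v)=|\mathrm{Ric}\,v|^2+p\,\mathrm{Ric}(v,v)+\mathcal Q(v).\tag{3.1}$$

We first record Simons' formula [S] in this signature; compare [I].

**Lemma 7.** *We have*
$$\Delta A_\alpha=A_\alpha P+PA_\alpha-2A_\beta A_\alpha A_\beta+\operatorname{tr}(A_\alpha A_\beta)A_\beta-pA_\alpha .$$

*Proof.* The mean curvature vector is parallel, so $h^\alpha_{kikj}=0$. By (2.1),
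$$\Delta h^\alpha_{ij}=h^\alpha_{kijk}=h^\alpha_{mi}R_{mkjk}+h^\alpha_{km}R_{mijk}-h^\beta_{ki}[A_\beta,A_\alpha]_{jk}.$$
The three terms on the right are, respectively, the $(i,j)$ entries of
$$A_\alpha(P-pI),\qquad -A_\beta A_\alpha A_\beta+\operatorname{tr}(A_\alpha A_\beta)A_\beta,\qquad -A_\beta A_\alpha A_\beta+PA_\alpha .$$
Adding them proves the lemma. ∎

*Proof of Theorem 6.* By (2.2),
$$\tfrac12(\Delta\mathrm{Ric})(v,v)=\sum_{k,\alpha}|(\nabla_kA_\alpha)v|^2+\langle(\Delta A_\alpha)v,A_\alpha v\rangle.\tag{3.2}$$
Set
$$U=\sum_{\alpha,\beta}|A_\beta A_\alpha v|^2,\qquad V=\operatorname{tr}(A_\alpha A_\beta)\langle A_\alpha v,A_\beta v\rangle,\qquad W=\langle A_\alpha A_\beta v,A_\beta A_\alpha v\rangle .$$
Lemma 7 gives
$$\langle(\Delta A_\alpha)v,A_\alpha v\rangle=|Pv|^2-p\langle Pv,v\rangle+U+V-2W.\tag{3.3}$$
Since $P=\mathrm{Ric}+pI$, the first two terms add up to $|\mathrm{Ric}\,v|^2+p\,\mathrm{Ric}(v,v)$.

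It remains to treat the quadratic form $U+V-2W$. We pair one copy of $W$ with $U$ and the other with $V$. First,
$$\sum_{\alpha,\beta}\big|[A_\alpha,A_\beta]v\big|^2=2U-2W.\tag{3.4}$$
Second, let $T_{ijk}=(A_\alpha v)_i\,h^\alpha_{jk}$. Then
$$\sum T_{ijk}^2=V,\qquad \sum T_{ijk}T_{jik}=\sum_k(A_\beta A_\alpha v)_k(A_\alpha A_\beta v)_k=W.$$
The Gauss equation reads $R_{vkij}=T_{jik}-T_{ijk}$. Hence
$$\sum_{k,i,j}R_{vkij}^2=2V-2W.\tag{3.5}$$
Substituting (3.3)–(3.5) into (3.2) gives (3.1). ∎

We will apply (3.1) to eigenvalues in the following way. Extend a unit vector $v\in T_{x_0}M$ by parallel transport along the geodesics from $x_0$. Then $\nabla v=0$ and $\Delta v=0$ at $x_0$, so
$$\Delta\big(\mathrm{Ric}(v,v)\big)=(\Delta\mathrm{Ric})(v,v)\quad\text{at }x_0.\tag{3.6}$$

## 4. Completeness implies nonpositive Ricci curvature

We use the cutoff argument of Cheng–Yau [CY1], as in [RWX, Section 6]. Because of (2.2), no bound on the second fundamental form is needed.

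**Lemma 8.** *A complete maximal submanifold of $\mathbb H^{p,q}$ satisfies $\mathrm{Ric}\le0$.*

*Proof.* Let $\lambda$ be the largest eigenvalue of $\mathrm{Ric}$, and suppose that $\lambda(o)>0$ at some point $o$. Let $r$ be the distance from $o$, fix $a>0$, and put $\eta=a^2-r^2$. The function $\eta^2\lambda$ attains a positive maximum over the compact ball $\{r\le a\}$ at an interior point $x_0$.

By Calabi's argument [Ca1], we may assume that $r^2$ is smooth near $x_0$. Laplacian comparison and (2.2) give
$$|\nabla\eta|^2\le4a^2,\qquad -\Delta\eta\le2p+2(p-1)a .$$

Let $v$ be a unit eigenvector for $\lambda(x_0)$, extended as in (3.6), and put $f=\mathrm{Ric}(v,v)$. Then $f\le\lambda$, with equality at $x_0$. So $\eta^2f$ also has a local maximum at $x_0$. By (3.1), $\Delta f\ge2f^2$ there. At $x_0$ we therefore have $\nabla f/f=-2\nabla\eta/\eta$ and
$$0\ge\frac{\Delta f}{f}-\frac{|\nabla f|^2}{f^2}+2\frac{\Delta\eta}{\eta}-2\frac{|\nabla\eta|^2}{\eta^2}\ge2f+2\frac{\Delta\eta}{\eta}-6\frac{|\nabla\eta|^2}{\eta^2}.$$
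It follows that
$$a^4\lambda(o)\le(\eta^2f)(x_0)\le(12+2p)a^2+2(p-1)a^3 .$$
This is impossible for large $a$. ∎

## 5. The case when the Ricci tensor is degenerate

We now finish the proof of Theorem 2. Step 1 is the elliptic form of Hamilton's strong maximum principle for tensors [H].

*Proof of Theorem 2.* By Lemma 8, $S=-\mathrm{Ric}$ is nonnegative. By (3.1),
$$\tfrac12(\Delta S)(v,v)=pS(v,v)-|Sv|^2-\mathcal Q(v).\tag{5.1}$$
Let $k$ be the largest dimension of $\ker S$ over $M$, and assume that $k\ge1$.

*Step 1: the kernel is parallel.* Let $s_k\ge0$ be the sum of the $k$ smallest eigenvalues of $S$. Given $x_0$, extend the corresponding orthonormal eigenvectors $e_1,\dots,e_k$ as in (3.6). The smooth function $f=\sum_{i\le k}S(e_i,e_i)$ touches $s_k$ from above at $x_0$, and (5.1) gives $\Delta f\le2pf$ there.

Thus $\Delta s_k\le2ps_k$ in the barrier sense. Since $s_k$ vanishes somewhere, the strong maximum principle [Ca1] gives $s_k\equiv0$. So $\ker S$ is a smooth subbundle of rank $k$.

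Let $v$ be a local section of $\ker S$. Differentiating $Sv=0$ gives $(\nabla_iS)v=-S\nabla_iv$. Differentiating $S(v,v)=0$ twice and using this relation, we get
$$(\Delta S)(v,v)=2S(\nabla_iv,\nabla_iv)\ge0 .$$
By (5.1), the left side equals $-2\mathcal Q(v)\le0$, so both sides vanish. Hence $\ker S$ is parallel, and every $v\in\ker S$ satisfies
$$(\nabla A_\alpha)v=0,\qquad R_{vkij}=0,\qquad[A_\alpha,A_\beta]v=0.\tag{5.2}$$

*Step 2: the splitting.* By (5.2), the bundle $\ker S$ is flat. By Lemma 5, $M$ is simply connected, so $\ker S$ is spanned by $k$ parallel vector fields. The de Rham theorem gives $M=\mathbb R^k\times M'$, and $S$ is positive definite on $TM'$.

*Step 3: the translations extend.* For $w\in T_xM$, define an endomorphism $\Omega_w$ of $\mathbb R^{p,q+1}=T_xM\oplus N_xM$ by
$$\Omega_we_i=\langle A_\alpha w,e_i\rangle\nu_\alpha,\qquad \Omega_w\nu_\alpha=A_\alpha w .$$
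It is skew for $\langle\cdot,\cdot\rangle$. The flat connection along $M$ is $D_w=(\nabla_w\oplus\nabla^\perp_w)+\Omega_w$.

Let $v$ be a parallel section of $\ker S$, and put $Z=\Omega_v$. The first equation in (5.2) gives $D_wZ=[\Omega_w,\Omega_v]$. Directly from the definition,
$$[\Omega_w,\Omega_v]e_i=-R_{vwij}\,e_j,\qquad[\Omega_w,\Omega_v]\nu_\beta=\langle[A_\alpha,A_\beta]v,w\rangle\,\nu_\alpha .$$
Both expressions vanish by (5.2). So $Z$ is a constant element of $\mathfrak{so}(p,q+1)$. Finally, $ZX=Z\nu_0=A_0v=v$. Hence the flow of $v$ is the restriction of the isometries $e^{tZ}$. ∎

## 6. Construction of maximal hypersurfaces with positive sectional curvature

Let $p\ge3$, and write $\mathbb R^{p,2}=\mathbb R^{1,1}\oplus\mathbb R^{p-2,1}\oplus\mathbb R$. Let $y\in\mathbb H^1\subset\mathbb R^{1,1}$, $w\in\mathbb H^{p-2}\subset\mathbb R^{p-2,1}$, $s\in\mathbb R$ and $\phi\in(0,\pi/2)$. The points
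$$X=(\cosh s\cos\phi\;y,\ \cosh s\sin\phi\;w,\ \sinh s)\tag{6.1}$$
fill an open subset of $\mathbb H^{p,1}$, on which the metric is
$$ds^2-\cosh^2s\,d\phi^2+\cosh^2s\,\big(\cos^2\phi\,g_{\mathbb H^1}+\sin^2\phi\,g_{\mathbb H^{p-2}}\big).$$

### 6.1. The equation

Consider a spacelike hypersurface $\phi=\phi(s)$, and define $\zeta(s)$ by
$$\phi'=\frac{\zeta}{\sqrt{1+\zeta^2}\,\cosh s}.\tag{6.2}$$
Its unit normal is $\nu=\zeta\,\partial_s+\sqrt{1+\zeta^2}\,(\cosh s)^{-1}\partial_\phi$. Its principal curvatures along the profile curve, along $\mathbb H^1$ and along $\mathbb H^{p-2}$ are
$$\kappa_s=\zeta'+\zeta\tanh s,$$
$$\kappa_y=\zeta\tanh s-\frac{\sqrt{1+\zeta^2}}{\cosh s}\tan\phi,\qquad \kappa_w=\zeta\tanh s+\frac{\sqrt{1+\zeta^2}}{\cosh s}\cot\phi .$$
The last one has multiplicity $p-2$. Hence the hypersurface is maximal exactly when
$$\zeta'=-p\,\zeta\tanh s-\frac{\sqrt{1+\zeta^2}}{\cosh s}\,G(\phi),\qquad G(\phi)=(p-2)\cot\phi-\tan\phi.\tag{6.3}$$
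Let $\phi_0=\arctan\sqrt{p-2}$, so that $G(\phi_0)=0$.

### 6.2. Global solutions

**Lemma 9.** *For small $\varepsilon>0$, the solution of (6.2)–(6.3) with $\phi(0)=\phi_0$ and $\zeta(0)=\varepsilon$ exists on all of $\mathbb R$. It defines a complete maximal hypersurface $M_0$ that satisfies (1.1).*

*Proof.* Fix $\delta\in(0,1)$ with $[\phi_0-\delta,\phi_0+\delta]\subset(0,\pi/2)$. On this interval, $|G(\phi)|\le L|\phi-\phi_0|$ for some $L$. Put $E=(\phi-\phi_0)^2+\zeta^2$.

For $s\ge0$, the first term of (6.3) contributes $-2p\zeta^2\tanh s\le0$ to $E'$. So, as long as $E\le\delta^2$,
$$E'\le\frac{1+\sqrt2L}{\cosh s}\,E .$$
Since $\int_0^\infty ds/\cosh s=\pi/2$, we get
$$E\le\varepsilon^2e^{(1+\sqrt2L)\pi/2}<\delta^2$$
for all $s\ge0$, provided $\varepsilon$ is small. The system is invariant under $(s,\phi,\zeta)\mapsto(-s,\phi,-\zeta)$, so the same bound holds for $s\le0$.

The induced metric is
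$$\frac{ds^2}{1+\zeta^2}+\cosh^2s\,\big(\cos^2\phi\,g_{\mathbb H^1}+\sin^2\phi\,g_{\mathbb H^{p-2}}\big).$$
It dominates a positive multiple of $ds^2+g_{\mathbb H^1}+g_{\mathbb H^{p-2}}$, so it is complete.

At $s=0$ we have $\kappa_y\kappa_w=-(1+\varepsilon^2)$. Take $e_1$ tangent to $\mathbb H^1$ and $e_2,\dots,e_{p-1}$ tangent to $\mathbb H^{p-2}$. The Gauss equation gives
$$K(e_1,e_j)=-1-\kappa_y\kappa_w=\varepsilon^2>0. \qquad ∎$$

This proves the first assertion of Theorem 4.

## 7. Approximation by cocompact hypersurfaces

We use two known results. Call the graph of a $1$-Lipschitz map $S^{p-1}\to S^1$ an *admissible sphere* if it contains no pair of antipodal points.

**Theorem 10** (Seppi–Smith–Toulisse [SST]). *Every admissible sphere is the asymptotic boundary of a unique complete maximal hypersurface of $\mathbb H^{p,1}$. If admissible spheres converge uniformly to an admissible sphere, then the corresponding hypersurfaces converge smoothly on compact sets.*

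**Theorem 11** (Gromov–Thurston [GT]; see also [K, MST]). *Let $p\ge3$, $N\ge2$ and $R>0$. There is a compact connected hyperbolic $p$-manifold with corners $\mathcal W$ with the following properties. Its boundary is the union of two totally geodesic faces $F_0$ and $F_1$. These meet exactly along their common boundary $C\neq\emptyset$, at the angle $\pi/N$. The tubular neighborhood of $C$ of radius $R$ is embedded.*

The wedge $\mathcal W$ is a fundamental domain for a dihedral group acting on a closed hyperbolic manifold. The idea of bending such wedges along a polygon in de Sitter space is due to Monclair–Schlenker–Tholozan [MST]. We use it to approximate $\partial_\infty M_0$.

### 7.1. The asymptotic boundary of $M_0$

Regroup the factors as $\mathbb R^{p,2}=\mathbb R^{p-2,1}\oplus\mathbb R^{2,1}$, where $\mathbb R^{2,1}=\mathbb R^{1,1}\oplus\mathbb R$. Parametrize $dS^2=\{u\in\mathbb R^{2,1}:\langle u,u\rangle=1\}$ by
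$$u=(\omega\sec\tau,\ \tan\tau),\qquad \omega\in S^1,\quad |\tau|<\pi/2 .$$
A graph $\tau=\tau(\omega)$ is spacelike when its slope is less than $1$ in absolute value.

Write points of $S^{p-1}$ as $(\xi,\ell\omega)$, with $\xi\in\mathbb R^{p-2}$ and $\ell\in[0,1]$. For a $1$-Lipschitz function $\tau:S^1\to[-\pi/2,\pi/2]$, let $\Lambda_\tau\subset S^{p-1}\times S^1$ be the graph of the angle
$$\theta(\xi,\ell\omega)=\arcsin\big(\ell\sin\tau(\omega)\big).$$
It depends continuously on $\tau$ in the uniform topology. Suppose that $|\tau(\omega)|<\pi/2$, and let $u$ be the corresponding point of $dS^2$. Then the null rays through $w+u$, for $w\in\mathbb H^{p-2}$, are exactly the points of $\Lambda_\tau$ with that $\omega$ and with $\ell>0$.

By (6.2) and the proof of Lemma 9, $\phi(s)$ has limits $\phi_\pm\in(0,\pi/2)$ as $s\to\pm\infty$. By (6.1), $\partial_\infty M_0$ contains the rays through $w+u_\pm(y)$, where
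$$u_\pm(y)=(\cot\phi_\pm\;y,\ \pm\csc\phi_\pm),\qquad y\in\mathbb H^1 .$$
These two spacelike curves in $dS^2$ are graphs over opposite open half circles, and $\tau\to\pi/2$ at their ends. Together they define a $1$-Lipschitz function $\tau_0:S^1\to(0,\pi/2]$.

The rays just found are dense in $\Lambda_{\tau_0}$. Therefore $\partial_\infty M_0=\Lambda_{\tau_0}$. On this sphere $0\le\theta\le\pi/2$, so it is admissible, and so is every nearby $1$-Lipschitz graph.

### 7.2. Polygonal hypersurfaces

Inscribe a fine geodesic polygon in the graph of $(1-\delta)\tau_0$, with $\delta>0$ small. This gives a closed spacelike polygon $c\subset dS^2$. It is the graph of a function $\tau_c$ that is as close to $\tau_0$ as we wish.

After a small perturbation, all edge lengths lie in $\pi\mathbb Q$. To see this, adjust the vertices one after another. The last vertex must correct two lengths at once. This is possible because, when three vertices are not collinear, the distances from the outer two are local coordinates near the middle one.

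Choose $N\ge2$ so that each edge length is an even multiple of $\pi/N$. After subdivision, $c$ has $2m$ edges, each of length $\pi/N$. Put
$$\Sigma_c=\{\cosh r\;w+\sinh r\;u:\ w\in\mathbb H^{p-2},\ u\in c,\ r\ge0\}\subset\mathbb H^{p,1}.$$
This is an entire piecewise spacelike graph, with asymptotic boundary $\Lambda_{\tau_c}$. It consists of $2m$ totally geodesic hyperbolic wedges of angle $\pi/N$, arranged around $\mathbb H^{p-2}$.

**Lemma 12.** *For each $R>0$ there are an entire piecewise spacelike graph $\Sigma^R$ containing $\Sigma_c\cap\{r<R\}$, and a discrete torsion-free group $\Gamma<O(p,2)$ acting on $\Sigma^R$ freely and cocompactly.*

*Proof.* Take $2m$ copies $\mathcal W_1,\dots,\mathcal W_{2m}$ of the wedge in Theorem 11. Glue $\mathcal W_j$ to $\mathcal W_{j+1}$ cyclically by the identity, along $F_0$ for odd $j$ and along $F_1$ for even $j$. The result is a closed piecewise hyperbolic $p$-manifold $Y$.

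Each point of $Y$ has a neighborhood that embeds isometrically in $\Sigma_c$, with $\mathcal W_j$ going to the $j$-th wedge. Two such charts have the same bending angle along every face that they share. So they differ locally by a unique isometry of $\mathbb H^{p,1}$ that preserves the time orientation.

We obtain a developing map from the universal cover $\widetilde Y$ to $\mathbb H^{p,1}$, equivariant under a homomorphism $\pi_1Y\to O(p,2)$. Its projection to $\mathbb H^p$ is a local homeomorphism that does not decrease lengths. Since $\widetilde Y$ is complete, this projection is a homeomorphism, as in Lemma 5.

Thus $\widetilde Y$ is embedded as an entire graph $\Sigma^R$. The group $\pi_1Y$ maps isomorphically onto a discrete group $\Gamma$, which is torsion-free because $Y$ is aspherical. Finally, normalize the developing map near one lift of $C$. Then $\Sigma^R$ contains $\Sigma_c\cap\{r<R\}$. ∎

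### 7.3. Convergence

*Proof of Theorem 4.* The hypersurfaces $\Sigma^R$ and $\Sigma_c$ are graphs of $1$-Lipschitz functions on $S^p_+$. These functions agree on any given compact set once $R$ is large. Hence $\partial_\infty\Sigma^R\to\Lambda_{\tau_c}$ uniformly as $R\to\infty$.

Choosing first $c$ and then $R$, we make $\partial_\infty\Sigma^R$ admissible and as close to $\partial_\infty M_0$ as we wish. Let $M$ be the complete maximal hypersurface with this asymptotic boundary. By Theorem 10, $M$ is $C^2$-close to $M_0$ near a point where (1.1) holds. So $M$ satisfies (1.1) too.

By the uniqueness in Theorem 10, $\Gamma$ preserves $M$. An element of $O(p,2)$ is determined by its action on one adapted frame $(X,e_1,\dots,e_p,\nu)$, and the set of such frames over a compact subset of $M$ is compact. Hence the discrete group $\Gamma$ acts properly on $M$. It acts freely because it is torsion-free.

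By Lemma 5, $M/\Gamma$ is an aspherical $p$-manifold, so it is homotopy equivalent to $Y$. Therefore $H_p(M/\Gamma;\mathbb Z_2)\ne0$, and $M/\Gamma$ is compact. ∎
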